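# Spin, Statistics and a Fermi Sea on the Horizon in Loop Quantum Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Swain suggested that a Pauli principle for spin-network punctures could make an $SU(2)$ horizon look like an $SO(3)$ one. We prove this for the full $SU(2)$ intertwiner count, with all spins and the exact area spectrum, and extend it from exchange signs to parastatistics of any finite order. The number of horizon states is found up to a factor $1+o(1)$. Under the spin-statistics connection the area law survives, with the Immirzi parameter of the $SO(3)$ theory, and no other choice of signs singles out the integer spins. The half-integer spins fill a Fermi sea of order $\ln^2A$ punctures, and the leading correction to the entropy is of order $\ln^3A$. We also solve the model in which an arbitrary proper subset of the spins obeys exclusion. The area quantum $4\ln 3$ arises only if every spin other than $1$ obeys it, and even then the state count has no steps at large area.

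## I. Introduction

In loop quantum gravity a horizon owes its area to the spin-network edges that puncture it. In Planck units, edges of spins $j_1,\dots,j_n$ give the area

$$8\pi\gamma\sum_i a_{j_i},\qquad a_j=\sqrt{j(j+1)},$$

where $\gamma$ is the Immirzi parameter. Counting punctures gives an entropy proportional to the area [1,2], and $\gamma$ is fixed by requiring $S=A/4$.

Bekenstein and Mukhanov [3] argued that black hole areas should come in steps of $4\ln k$ for an integer $k$. The quasinormal modes pointed to $k=3$ [4]. Dreyer [5] noticed that a horizon made of spin-1 punctures has just this step, which raised the possibility that the gauge group is $SO(3)$. Corichi [6] sought instead to keep $SU(2)$ and suppress spin $1/2$.

Swain [7] proposed that a spin-statistics connection does the suppressing. He expected half-integer punctures to be rare, large areas to rise in steps of $4\ln3$, and areas as small as $4\ln 2$ to remain possible. His argument was qualitative, and took for granted that the lowest available spin dominates.

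Domagala and Lewandowski, and Meissner [8], later showed that all spins contribute at leading order. The count is now formulated with $SU(2)$ intertwiners and gives $S=A/4-\frac32\ln A+\cdots$ [9]. Integer spins have been selected by arguing directly for $SO(3)$ [10], and equal spins by a symmetry requirement [11].

Statistics has also been studied. Alekseev, Polychronakos and Smedbäck [12] separated two ways of distinguishing punctures: by which edge carries which spin, and by which of several equal spins carries which magnetic number. They treated the cases in which both, only the second, or neither is kept. With neither, the entropy grows only as $A^{2/3}$. Ghosh, Noui and Perez [13] recovered the area law for indistinguishable punctures by adding an exponential matter degeneracy, and large spins then dominate. Baytaş, Rodrigues and Yokomizo [14] recently derived Bose and Fermi behaviour for the nodes of symmetric graphs.

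None of these works imposes Swain's rule on the standard horizon states. Doing so keeps the first kind of distinguishability and replaces the second by statistics. We ask whether the area law survives, how many half-integer punctures remain, and what becomes of the steps.

## II. The Exclusion Principle

Spins run over $j=\frac12,1,\frac32,\dots$, and $V_j$ is the representation of dimension $d_j=2j+1$. Put $a=A/8\pi\gamma$. Following [9], the horizon state space is

$$\bigoplus_{(j_1,\dots,j_n):\ \sum a_{j_i}\le a}\mathrm{Inv}(V_{j_1}\otimes\cdots\otimes V_{j_n}),$$

where the sum is over ordered sequences of any length. Exchanging two punctures of equal spin swaps two tensor factors and preserves each summand.

As in [7], the behaviour of states under this exchange is a hypothesis, and we do not derive it from dynamics. Nor do we treat the braid statistics of finite Chern–Simons level [15].

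Swain states his rule both as a sign and as a ban on repeated labels $(j,m)$. Gauge invariance makes the two statements agree.

**Lemma 1.** *An invariant state is antisymmetric in two punctures of spin $j$ if and only if its amplitude vanishes whenever they have the same $m$.*

*Proof.* One direction is clear. For the other, the support of the reduced state of the pair is a subrepresentation of $V_j\otimes V_j$ orthogonal to every $|m,m\rangle$. This tensor product is multiplicity free, and its symmetric part is the sum of the $V_{2m}$ with $m=j,j-1,\dots\ge0$. The highest weight vector of $V_{2m}$ has a nonzero component along $|m,m\rangle$, because the equation $J_+\psi=0$ relates its consecutive coefficients by nonzero factors. Hence the support contains no symmetric summand. ∎

We can allow more than a sign. Schur–Weyl duality decomposes $V_j^{\otimes n}$ according to Young diagrams $\lambda$ with $|\lambda|=n$ boxes. Fix an integer $p\ge1$, and let $W_j(n)\subset V_j^{\otimes n}$ be the allowed subspace. We call the spin $j$

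- *free* if all diagrams are allowed;
- *Bose* if the diagrams with at most $p$ rows are allowed;
- *Fermi* if the diagrams with at most $p$ columns are allowed.

For $p=1$ the last two give symmetric and antisymmetric tensors. For larger $p$ they give parastatistics of order $p$ [16]. A Fermi spin occurs at most $pd_j$ times.

With $n_j$ the number of punctures of spin $j$, the number of allowed states is

$$N(a)=\sum_{n:\ \sum n_ja_j\le a}\frac{(\sum_j n_j)!}{\prod_j n_j!}\,\dim\mathrm{Inv}\Big(\bigotimes_jW_j(n_j)\Big).\tag{1}$$

The entropy is $S=\ln N$. Probabilities in the theorems refer to the maximally mixed state on the allowed space. We consider two families of models.

**Type I.** Each spin is free or Fermi, and at least one is free.

**Type II.** The integer spins are Bose, and each half-integer spin is Bose or Fermi.

The *spin-statistics model* is the type II model in which all half-integer spins are Fermi.

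Put $r_j=d_j$, $\min(p,d_j)$ or $0$ for a free, Bose or Fermi spin respectively, and let $b_j=d_j-r_j$. Define $\beta>0$, $w_j$ and $\mu$ by

$$w_j=r_je^{-\beta a_j},\qquad \sum_jw_j=1,\qquad \mu=\sum_jw_ja_j.\tag{2}$$

Let $h_\lambda$ be the product of the hook lengths of $\lambda$, and let $s_\lambda(1^b)$ be the dimension of the corresponding representation of $GL(b)$. Define

$$Q_b(z)=\sum_{\lambda:\ \lambda_1\le p}\frac{s_\lambda(1^b)}{h_\lambda}z^{|\lambda|},\qquad F(t)=\prod_jQ_{b_j}\big(te^{-\beta a_j}\big).$$

The polynomial $Q_b$ has degree $pb$, and $Q_0=1$. For $p=1$ it is $\sum_n\binom bnz^n/n!$, the Laguerre polynomial of degree $b$ evaluated at $-z$.

**Theorem 1.** *Fix a model of type I or II, and put $t=a/\mu$ and $L=\ln t$. As $a\to\infty$,*

$$N(a)=(1+o(1))\,\frac{D}{\beta\mu}\;t^{-\kappa}F(t)\,e^{\beta a}.\tag{3}$$

*Here $\kappa=3/2$ for type I, $\kappa=3$ for type II, and $D>0$ is given in Lemma 4. With probability tending to one, $|n_j-w_jt|\le3t^{2/3}$ for all $j$, and all Fermi spins satisfy*

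$$n_j=pd_j\ \text{ if }\ \beta j\le L-C\ln L,\qquad n_j=0\ \text{ if }\ \beta j\ge L+C\ln L,\tag{4}$$

*where $C=p^2+4$.*

We shall see that $\ln F=O(L^3)$. The Bekenstein–Hawking law therefore requires $\gamma=\beta/2\pi$, which we assume from now on. If every spin is free, then $F=1$ and (3) reduces to the known behaviour [9].

Equation (4) describes a Fermi sea. Heuristically, one more puncture of a rare spin $j$ can be placed in about $t$ positions, which gains entropy $\ln t$. The area it uses costs entropy $\beta a_j$. Levels should therefore fill until $\beta j\approx\ln t$.

**Theorem 2.** *Let the half-integer spins be Fermi, and let the integer spins be all Bose or all free. Let $N_0(a)$ count the states of the $SO(3)$ theory with the same rule for integer spins.*

*(i) The two theories have the same Immirzi parameter, and*

$$\frac{N(a)}{N_0(a)}\sim\frac12\prod_{j=\frac12,\frac32,\dots}Q_{2j+1}\big(te^{-\beta a_j}\big).$$

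*(ii) With probability tending to one there are exactly $2p$ punctures of spin $1/2$. The half-integer punctures number $(1+o(1))\,p\,(\ln A)^2/(2\pi\gamma)^2$ in all, and carry area $O(\ln^3A)$.*

*(iii) With $\rho=2$ for Bose integer spins and $\rho=1$ for free ones,*

$$S=\frac A4+\frac{\rho\,p}{12\pi^2\gamma^2}\ln^3\!\Big(\frac{A}{\ln A}\Big)+O(\ln^2A).\tag{5}$$

*Conversely, suppose each spin is declared Bose or Fermi. If each integer spin occurs of order $A$ times and each half-integer spin $o(A)$ times, with probability tending to one, then the model is the spin-statistics model.*

**Theorem 3.** *Fix a model of type I or II.*

*(i) Let $k\ge2$ be an integer. The area quanta of the non-Fermi spins generate the group $(4\ln k)\mathbb Z$ if and only if there is exactly one such spin and it has $2j+1=k$.*

*(ii) For every real $x$, $N(a+x)/N(a)\to e^{\beta x}$. Thus the amount by which the horizon area falls short of $A$ has a continuous limiting distribution, exponential with mean $4$.*

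## III. The Counting of States

We split each occupation number into a Poisson part and a bounded part, which we call the sea. We then find the fraction of states that are singlets, and finally sum over areas. Constants may depend on the model.

### A. One spin at a time

**Lemma 2.**

*(a) For every spin, $\sum_n\dim W_j(n)\,z^n/n!=e^{r_jz}Q_{b_j}(z)$.*

*(b) Let $z>0$ and $b\ge1$, and let $T_b(z)$ be the term of highest degree in $Q_b(z)$. Then $1\le Q_b(z)\le\min(e^{bz},e^{2p\sqrt{bz}})$, and*

$$\Big(\frac{z^b}{(b+p)!}\Big)^p\le T_b(z)\le\Big(\frac{z^b}{b!}\Big)^p,\qquad Q_b(z)-T_b(z)\le\Big(\frac{z^b}{b!}\Big)^p\Big[\Big(1+\frac bz\Big)^{pb}-1\Big].$$

*(c) Given $\phi_0,\epsilon>0$, there is an $x_0$ with the following property. For each $x_1>x_0$ and all sufficiently large $b$,*

$$|Q_b(xe^{i\phi}/b)|\le\epsilon\,Q_b(x/b)\qquad(x_0\le x\le x_1,\ \ \phi_0\le|\phi|\le\pi).$$

*Proof.* (a) The diagram $\lambda$ contributes dimension $f^\lambda s_\lambda(1^{d_j})$, where $f^\lambda=|\lambda|!/h_\lambda$. This settles the Fermi case. The free case, and the Bose case with $p\ge d_j$, give $e^{d_jz}$.

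For the remaining case, put $[c]_\lambda=\prod_{(i,l)\in\lambda}(c+l-i)$, so that $s_\lambda(1^d)=[d]_\lambda/h_\lambda$. The series

$$M(c;z)=\sum_{\lambda\text{ with at most }p\text{ rows}}[c]_\lambda\, z^{|\lambda|}/h_\lambda^2$$

is the confluent hypergeometric function ${}_1F_1(c;p;z\mathbb 1)$ of a $p\times p$ Hermitian matrix argument. Kummer's relation for this function [17] states that $M(c;z)=e^{pz}M(p-c;-z)$. Take $c=d_j$ and use $(-1)^{|\lambda|}[-b]_\lambda=[b]_{\lambda'}$, where $\lambda'$ is the transposed diagram.

(b) The coefficient of $z^n$ in $Q_b$ is at most $b^n/n!$. A tableau is determined by its columns, so $s_\lambda(1^b)\le\prod_i\binom b{\lambda_i'}$. Also $h_\lambda\ge\prod_i\lambda'_i!$. Hence $Q_b$ is bounded, coefficient by coefficient, by the $p$th power of $\sum_n\binom bnz^n/n!$.

This last sum is at most $\sum_n(bz)^n/n!^2\le e^{2\sqrt{bz}}$. It is also bounded coefficient by coefficient by $(z^b/b!)(1+b/z)^b$. Finally, the top term of $Q_b$ comes from the rectangle with $b$ rows and $p$ columns, which has $s_\lambda(1^b)=1$ and $h_\lambda=\prod_{i=0}^{p-1}(b+i)!/i!$. These facts give all the bounds.

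(c) As $b\to\infty$, $s_\lambda(1^b)/b^{|\lambda|}\to1/h_\lambda$. By dominated convergence, $Q_b(x/b)$ tends locally uniformly in complex $x$ to

$$G(x)=\sum_{\lambda_1\le p}\frac{x^{|\lambda|}}{h_\lambda^2}=\int_{U(p)}e^{2\sqrt x\,\mathrm{Re}\,\mathrm{tr}\,U}dU .$$

The second equality is due to Gessel and Rains [18]. It holds because $\int|\mathrm{tr}\,U|^{2n}dU$ is the sum of $(f^\lambda)^2$ over diagrams with $n$ boxes and at most $p$ rows.

For $x>0$ the integral gives $|G(xe^{i\phi})|\le e^{2p\sqrt x\cos(\phi/2)}$. Restricting it to a neighbourhood of the identity gives $G(x)\ge c\,e^{2p'\sqrt x}$ for any $p'<p$, with $c=c(p')>0$. Choose $p'>p\cos(\phi_0/2)$. ∎

### B. The sea

For $\tau>0$ put $z_j=\tau e^{-\beta a_j}$. Let $\mathbb P_\tau$ be the law under which the $n_j$ are independent, with $\mathbb P_\tau(n_j=n)$ proportional to $\dim W_j(n)\,z_j^n/n!$.

By Lemma 2(a), $n_j=k_j+s_j$ with independent summands. Here $k_j$ is Poisson with mean $w_j\tau$, and $s_j\le pb_j$ has generating function $Q_{b_j}(uz_j)/Q_{b_j}(z_j)$. For a Fermi spin, $n_j=s_j$. The normalizing sum for spin $j$ is at most $e^{d_jz_j}$, so

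$$\mathbb P_\tau(n_j>0)\le d_jz_j.\tag{6}$$

Write $K=\sum k_ja_j$ and $X=\sum s_ja_j$ for the two contributions to the area. Let $H_K$ and $H_X$ be the numbers of half-integer punctures in each, taken modulo 2.

Call the model *commensurate* if the $a_j$ of the non-Fermi spins generate a discrete group $\delta\mathbb Z$. Type II models are not commensurate, since $a_2/a_1=\sqrt3$. In a commensurate model, $a_j=y_j\delta$ for the free spins, where the integers $y_j$ have greatest common divisor 1. Then

$$d_j^2-Ey_j^2=1,\qquad E=4\delta^2.\tag{7}$$

All the $Ey_j^2$ are integers, so $E$ is an integer. It is not a square, because $d_j^2-1$ is not. Thus $\delta$ is irrational and (7) is a Pell equation. Its solutions grow geometrically, so the free spins are either finite in number or separated by gaps that tend to infinity.

**Lemma 3.** *Take $\tau=t\to\infty$ and $L=\ln t$.*

*(a) If $j$ runs over the integer spins, or over the half-integer spins, and $b_j=d_j-O(1)$ on that set, then*

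$$\sum_j\ln Q_{b_j}(z_j)=\frac p{3\beta^2}(L-\ln L)^3+O(L^2).$$

*In every model $\ln F(t)=O(L^3)$. Both statements hold for any fixed positive value of $\beta$.*

*(b) The event (4) has $\mathbb P_t$-probability tending to one.*

*(c) If all half-integer spins are Fermi, $H_X$ becomes uniformly distributed. In a commensurate model, the pair $(X\bmod2\delta,\,H_X)$ becomes uniformly distributed.*

*Proof.* (a) Define $J$ by $\beta J=L-\ln L$. Then

$$\ln(z_j/d_j)=\beta(J-j)+\ln(L/d_j)+O(1).$$

For $j\le J$ the ratio $z_j/d_j$ is bounded below. Lemma 2(b) and Stirling's formula then give $\ln Q_{b_j}(z_j)=pb_j\ln(z_j/d_j)+O(d_j)$. Since $\sum_{j\le J}d_j(1+|\ln(L/d_j)|)=O(L^2)$, these spins contribute

$$p\beta\sum_{j\le J}2j(J-j)+O(L^2)=\tfrac13p\beta J^3+O(L^2).$$

The spins $j>J$ contribute at most $2p\sum_{j>J}\sqrt{d_jL}\,e^{-\beta(j-J)/2}=O(L)$. The bound on $F$ follows because $Q_b$ increases with $b$.

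(b) If $\beta j\le L-C\ln L$, then $z_j\ge cL^C$. By Lemma 2(b), the probability that a Fermi spin in this range is not full is at most

$$(d_j+p)^{p^2}\big[(1+d_j/z_j)^{pd_j}-1\big]=O(L^{p^2+2-C}).$$

There are $O(L)$ such spins. By (6), the probability that any spin with $\beta j\ge L+C\ln L$ is occupied is $O(L^{1-C})$.

(c) We show that the nontrivial Fourier coefficients tend to zero. For $\varepsilon\in\{0,1\}$,

$$\big|\mathbb E_t\,e^{i\xi X+i\pi\varepsilon H_X}\big|=\prod_j\frac{|Q_{b_j}(z_je^{i\phi_j})|}{Q_{b_j}(z_j)},\qquad\phi_j=\xi a_j+2\pi\varepsilon j,$$

and every factor is at most one.

Suppose that, for some $\phi_0>0$, Fermi spins with $\phi_j$ at distance at least $\phi_0$ from $2\pi\mathbb Z$ occur with bounded gaps. The ratio of consecutive values of $d_jz_j$ tends to $e^{-\beta/2}$. So, given $x_0$, there is an $x_1$ such that for every large $t$ one of these spins has $d_jz_j\in[x_0,x_1]$. That spin tends to infinity with $t$, and Lemma 2(c) shows that the product tends to zero.

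For the first assertion take $(\xi,\varepsilon)=(0,1)$. Every half-integer spin then has $\phi_j\equiv\pi$.

For the second take $\xi\in(\pi/\delta)\mathbb Z$ with $(\xi,\varepsilon)\ne(0,0)$. Then $\phi_{j+1/2}-\phi_j\to\xi/2+\pi\varepsilon$, which is not in $2\pi\mathbb Z$ because $\delta$ is irrational. For a fixed small $\phi_0$, one member of every sufficiently high pair of consecutive Fermi spins is therefore suitable. By (7), such pairs occur with bounded gaps. ∎

### C. Singlets

Let $\sigma(n)$ be the dimension of the invariant subspace of $\bigotimes_jW_j(n_j)$ divided by the dimension of the whole space. Let $H(n)$ be the number of half-integer punctures. Call an allowed $n$ *regular* if $n_j=0$ for $j>L^2$ and $|n_j-w_jt|\le3t^{2/3}$ for all $j$.

**Lemma 4.** *Uniformly over regular $n$,*

$$\sigma(n)=\big(1+(-1)^{H(n)}\big)(D+o(1))\,t^{-\kappa},\qquad D>0 .$$

*For type I,*

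$$D=\frac{v^{-3/2}}{4\sqrt{2\pi}},\qquad v=\frac13\sum_jw_j\,j(j+1).$$

*For type II, $D=\frac\pi2f(0)$, where $f$ is the continuous density on $\mathbb R^3$ of*

$$Y=\sum_{j:\ 0<r_j<d_j}w_jY_j,\qquad Y_j=\frac1p\,\mathrm{tr}(P_j\mathbf J).$$

*Here $\mathbf J$ is the angular momentum operator, and the $P_j$ are independent, uniformly distributed projectors of rank $p$ in $V_j$.*

*Proof.* Let $\varphi_j(\theta)$ be the normalized trace of $e^{i\theta J_z}$ on $W_j(n_j)$. Weyl's integration formula, folded by $\theta\mapsto2\pi-\theta$, gives

$$\sigma(n)=\frac{1+(-1)^{H(n)}}\pi\int_0^\pi\sin^2\frac\theta2\;\prod_j\varphi_j(\theta)\,d\theta.\tag{8}$$

We always have $|\varphi_j|\le1$ and $|1-\varphi_j(\theta)|\le jn_j|\theta|$.

*Type I.* Put $\theta=u/\sqrt t$. The Fermi spins have $\sum jn_j=O(L^6)$, so the product of their factors tends to one. A free spin has $\ln\varphi_j=-n_j[\theta^2j(j+1)/6+O(\theta^4j^4)]$, so the whole product tends to $e^{-vu^2/2}$. Any one free spin supplies a bound $e^{-ct\theta^2}$ on $[0,\pi]$. Dominated convergence gives $D=\frac1{4\pi}\int_0^\infty u^2e^{-vu^2/2}du$, which is the stated value.

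*Type II.* Fix a Bose spin with $d=d_j>p$, and write $n=n_j$ and $\nu=p(d-p)$. For $\lambda$ with at most $p$ rows, Laplace expansion of Weyl's determinant formula gives

$$s_\lambda(x)=\sum_{|I|=p}s_\lambda(x_I)\prod_{m\in I,\ m'\notin I}(1-x_{m'}/x_m)^{-1},$$

where $I$ runs over subsets of $\{-j,\dots,j\}$. Multiply by $f^\lambda$, sum over $\lambda$, and put $x_m=e^{im\theta}$. The character of $W_j(n)$ is then

$$\chi(\theta)=\sum_{|I|=p}\Big(\sum_{m\in I}e^{im\theta}\Big)^n\prod_{m\in I,\ m'\notin I}\big(1-e^{i(m'-m)\theta}\big)^{-1}.\tag{9}$$

Consequently

$$\frac{\chi(u/n)}{p^nn^\nu}\longrightarrow\sum_{|I|=p}\frac{\exp\big(iu\sum_{m\in I}m/p\big)}{\prod_{m\in I,\ m'\notin I}iu(m-m')}=c\;\mathbb E\,e^{iu(Y_j)_z},\qquad c>0.$$

The equality is the Harish-Chandra, or Duistermaat–Heckman, formula for the Grassmannian [19]. The convergence is locally uniform in complex $u\neq0$. By the maximum principle it is also uniform near $u=0$. Hence $\chi(0)\sim c\,p^nn^\nu$ and $\varphi_j(u/t)\to\mathbb E\,e^{iuw_j(Y_j)_z}$.

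For any other fixed spin, $\varphi_j(u/t)\to1$. The spins above $j_0$ change the product by at most $|u|\big(\sum_{j>j_0}jw_j+o(1)\big)$. Therefore $\prod_j\varphi_j(u/t)\to\Phi(u)=\mathbb E\,e^{iuY_z}$.

To dominate the integrand, let $6/n\le\theta\le\pi$ with $n$ large. The poles of the individual terms of (9) lie in a fixed discrete set of real numbers. One of the two circles about $\theta$ of radius $1/n$ or $3/n$ stays at distance at least $1/n$ from that set. On this circle each $n$th power is $O(p^n)$, and each of the $\nu$ other factors is $O(n)$. Every term has a factor with $|m-m'|=1$, and that factor is $O(1/\theta)$. Since $\chi$ is entire, the maximum principle gives $|\varphi_j(\theta)|=O(1/(n\theta))$.

Applying this to four integer spins gives $|\prod_j\varphi_j(\theta)|=O((1+t\theta)^{-4})$ on $[0,\pi]$. Dominated convergence in (8) now yields $D=\frac1{4\pi}\int_0^\infty u^2\Phi(u)\,du$. The law of $Y$ is rotation invariant, and its characteristic function $\Phi(|\mathbf u|)$ is integrable on $\mathbb R^3$. So $f$ is continuous, and Fourier inversion gives $D=\frac\pi2f(0)$.

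It remains to prove $f(0)>0$. For $j\ge1$, the vector $Y_j$ vanishes for some projector. If $j$ is an integer or $p$ is even, project onto a set of vectors $|m\rangle$ that is symmetric under $m\mapsto-m$. Otherwise use $(|j\rangle+|{-j}\rangle)/\sqrt2$ together with such a set having $|m|<j$.

For $j\ge1$, then, $Y_j$ is a nonconstant, real analytic, rotation-equivariant function on a connected manifold, and it takes the value zero. Its image is therefore a ball about the origin. Its critical points form a null set, and by Sard's theorem almost every value is regular. So $Y_j$ has a density which is positive almost everywhere on the ball.

Let $i$ be the least integer spin with $d_i>p$, and write $Y=w_iY_i+Y'$. Both summands have densities, say $f_1$ and $f_2$. We claim that the support of $Y'$ meets the interior of the ball on which $f_1$ is positive. If spin $1/2$ is absent from the sum defining $Y$, that support contains the origin.

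Otherwise $p=i=1$, the ball has radius $w_1$, and the support contains a point of length $w_{1/2}/2$. Since $a_j\ge j+\frac13$,

$$\sum_je^{-1.2a_j}\le e^{-0.4}/(e^{0.6}-1)<1 .$$

Hence $\beta<1.2$ and $w_{1/2}/w_1=e^{\beta(\sqrt2-\sqrt3/2)}<e^{0.66}<2$, which proves the claim.

The convolution $\min(f_1,1)*\min(f_2,1)$ is continuous, positive at the origin, and at most $f$. So $f(0)>0$. ∎

### D. The sum over areas

*Proof of Theorem 1.* Let $g(x)=e^{-\beta x}$ for $x\ge0$, and $g(x)=0$ for $x<0$. Insert $M!=\int_0^\infty\tau^Me^{-\tau}d\tau$ in (1), with $M=\sum n_j$. Lemma 2(a) and $\sum w_j=1$ give the exact formula

$$e^{-\beta a}N(a)=\int_0^\infty F(\tau)\,\mathbb E_\tau\big[\sigma(n)\,g(a-K-X)\big]\,d\tau.\tag{10}$$

*Step 1: localizing $\tau$.* For $|\eta|\le\beta/2$ we have $g(x)\le e^{-\eta x}$. Lemma 3(a), with $\beta/2$ in place of $\beta$, bounds $F(\tau)\mathbb E_\tau e^{\eta X}$. Using the Poisson moment generating function for $K$, and $a=\mu t$, we find

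$$F(\tau)\,\mathbb E_\tau\,g(a-K-X)\le\exp\big[\eta\mu(\tau-t)+O(\eta^2\tau)+O(\ln^3(\tau+2))\big].$$

Choose $\eta=-c(\tau-t)/(\tau+t)$ with $c$ small. The first two terms in the exponent then sum to at most $-c'(\tau-t)^2/(\tau+t)$. So the range $|\tau-t|>t^{2/3}$ contributes $O(e^{-c''t^{1/3}})$ to (10).

*Step 2: fixing the law of the sea.* Let $|\tau-t|\le t^{2/3}$. By (6) and Poisson tail bounds, outside an event of probability $O(t^{-10})$ we have $n_j=0$ for $j>L^2$ and $|k_j-w_jt|\le2t^{2/3}$ for all $j$. In that case $n$ is regular, $|s|=\sum s_j=O(L^4)$, and $X=O(L^6)$. For such $s$,

$$F(\tau)\mathbb P_\tau(s)=(\tau/t)^{|s|}F(t)\mathbb P_t(s)=(1+o(1))F(t)\mathbb P_t(s).$$

Summing over these $s$ gives, uniformly in this range of $\tau$,

$$F(\tau)\sim F(t).\tag{11}$$

The exceptional event therefore contributes $O(t^{-9}F(t))$ to (10).

On the remaining event we replace $\sigma$ by its value from Lemma 4. We then remove the restriction on the $k_j$, at a cost of $O(t^{-9}F(t))$. We also remove the restriction on $\tau$, by the bound of Step 1 applied to $K$ alone. The result is

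$$e^{-\beta a}N(a)=(2D+o(1))\,t^{-\kappa}F(t)\Big(\mathbb E_t\big[R_{H_X}(a-X)\big]+o(1)\Big),\tag{12}$$

where

$$R_h(y)=\int_0^\infty\mathbb E_\tau\big[g(y-K)\,\mathbf 1_{H_K=h}\big]d\tau .$$

The functions $R_h$ are bounded, as the next step shows. This has allowed us to restore the exceptional $s$ in (12).

*Step 3: renewal.* Draw spins independently with probabilities $w_j$. A Poisson probability $e^{-\tau}\tau^M/M!$ integrates to one over $\tau$. Hence $R_h(y)$ is the expected sum of $g(y-x)$ over those partial sums $x$ of the areas at which the number of half-integer spins drawn has parity $h$. It is bounded, since successive partial sums differ by at least $a_{1/2}$.

If all half-integer spins are Fermi, only $h=0$ occurs, and the mean gap between partial sums is $\mu$. In this case put $(c_0,c_1)=(1,0)$. Otherwise the parity has mean return time 2. The partial sums of each parity then form a renewal process, possibly delayed, with mean gap $2\mu$ by Wald's identity. In this case put $c_0=c_1=\frac12$.

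The possible gaps include $a_j$ or $2a_j$ for every non-Fermi spin. So the gap distribution is nonarithmetic in an incommensurate model, and has span $\delta$ or $2\delta$ in a commensurate one.

We apply the renewal theorem [20]. For nonarithmetic gaps of mean $m$, the expected sum of $g(y-x)$ tends to $m^{-1}\int g$. For gaps of span $\delta'$, the probability that a distant point of the lattice is visited tends to $\delta'/m$.

In an incommensurate model this gives $R_h(y)\to c_h/\beta\mu$. In a commensurate model, $R_h$ approaches a piecewise continuous function of period $2\delta$ and mean $c_h/\beta\mu$. In all cases

$$\mathbb E_t\big[R_{H_X}(a-X)\big]\to\frac1{2\beta\mu}.$$

This is immediate if the model is incommensurate and $c_0=c_1$. In the other cases it follows from Lemma 3(c). Together with (12), it proves (3).

Steps 1 and 2 show that irregular $n$ make up a vanishing fraction of the count. Now insert into (10) the indicator that (4) fails. This indicator depends only on $s$, and the $R_h$ are bounded. So the fraction of states violating (4) is at most a constant times its $\mathbb P_t$-probability, plus $o(1)$. It vanishes by Lemma 3(b). ∎

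*Proof of Theorem 2.* Only integer spins enter (2), so $\beta$, $\mu$ and $D$ are the same in the two theories. The proof above applies to $N_0$ with the half-integer factors omitted. The parity is then always even, so the limit in Step 3 is $1/\beta\mu$ instead of $1/(2\beta\mu)$. This proves (i).

Summing $pd_j$ and $pd_ja_j$ up to the two bounds in (4) gives (ii). Part (iii) follows from (3) and Lemma 3(a). The half-integer spins contribute one cubic term, and Bose integer spins contribute a second.

For the converse, a Fermi spin occurs a bounded number of times, so every integer spin must be Bose. The model is then of type II. By Theorem 1 a Bose half-integer spin would occur about $w_jt$ times with $w_j>0$, so there is none. ∎

*Proof of Theorem 3.* Part (ii) follows from (3) and (11).

For (i), a single free spin with $d_j=k$ has $\beta a_j=\ln k$, so its area quantum is $4\ln k$. Conversely, suppose the quanta generate $(4\ln k)\mathbb Z$. The model is then commensurate, and (2) becomes

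$$\sum_{j\text{ free}}d_j\,k^{-y_j}=1 .$$

Every positive solution of the Pell equation (7) comes from a power of the fundamental one, and its $y$ is a multiple of the fundamental $y$. The $y_j$ have no common factor, so the fundamental solution is $(x,1)$ for some $x\ge2$. The next solution is $(2x^2-1,2x)$. All later solutions $(d,y)$ have $y\ge15$ and $d\le xy\le y^2/2$.

The solutions with $y\ge2$ therefore contribute at most

$$\frac1k\Big[(2x^2-1)2^{1-2x}+\sum_{y\ge15}y^22^{-y}\Big]<\frac1k\Big[\frac78+\frac18\Big]=\frac1k .$$

So the solution $(x,1)$ must occur, with $1-1/k<x/k\le1$. This forces $x=k$, and leaves no room for another free spin. ∎

## IV. $SU(2)$ vs. $SO(3)$

Swain's central expectation survives exact counting, and holds for every finite order of parastatistics. With the spin-statistics connection, integer spins carry all but $O(\ln^3A)$ of the area. No matter degeneracy has to be added to retain the area law.

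The details depend on how widely exclusion is applied. If ordinary exclusion is imposed on spin $1/2$ alone, spins $3/2,5/2,\dots$ keep a positive share of the area. Then $F(t)$ is a quadratic polynomial, and (3) gives $S=A/4+\frac12\ln A+O(1)$.

At the other extreme, exclusion for every spin except $1$ gives Dreyer's value $\gamma=\ln3/(2\pi\sqrt2)$. A spin-$1/2$ puncture then has area $\sqrt6\,\ln3$. This replaces the value $4\ln2$ in [7], which belongs to a different $\gamma$.

For the spin-statistics model itself, the predictions are:

a) The Immirzi parameter solves $\sum_{j=1,2,\dots}\min(p,2j+1)\,e^{-2\pi\gamma\sqrt{j(j+1)}}=1$. Every integer spin carries a positive share of the area, and there are no steps of $4\ln3$.

b) A large horizon almost certainly carries a filled sea of half-integer spins, reaching up to $j\approx(\ln A)/(2\pi\gamma)$. For ordinary statistics it has exactly two punctures of spin $1/2$.

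c) The two gauge groups give the same leading entropy, but can be told apart at the next order:

$$S_{SU(2)}-S_{SO(3)}=\frac{p}{12\pi^2\gamma^2}\ln^3\!\Big(\frac A{\ln A}\Big)+O(\ln^2A).$$
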